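\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\xhdr}[1]{\vspace{2mm}\noindent{\bf #1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\RR}{\mathrm{RR}}
\newcommand{\rdeg}{\mathrm{rdeg}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Bad}{\mathrm{Bad}}
\SetKwInOut{Parameter}{Parameters}

\title{Pan-Private Distinct Elements and Frequency Moments\\ under Many Intrusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A streaming algorithm is pan-private if it stays differentially private when an intruder reads its memory. Dwork, Naor, Pitassi, Rothblum and Yekhanin (2010) showed how to estimate the fraction of users who appear in a stream, with user-level privacy against repeated announced intrusions. Their algorithm needs a number of users that is exponential in the number of intrusions. The known lower bounds are polynomial.

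We determine the right dependence. If the intrusions cut the stream into $k$ periods, then $\eps$-pan-private estimation with error $\eta$ needs, and can be done with, $(k/\eps)^{\Theta(\sqrt{k\log(1/\eta)})}$ users. This is a special case of a characterization, by polynomial approximation, of all statistics that average a function of the periods in which a user is active.

We then allow relative error. For distinct elements we find the trade-off between multiplicative and additive error. In particular, $\poly(k)$ additive error forces an approximation factor of $\Omega(\sqrt{k}\log\log k/\log k)$, close to the trivial $\sqrt k$. For the $p$-th moment of the number of active periods we prove a dichotomy. With a small constant relative error, the best additive error is $\poly(k/\eps)$ when $p$ is a positive integer, and $(k/\eps)^{\Theta(\sqrt k)}$ for every other $p\geq0$. These bounds are tight up to constants in the exponent and a doubly logarithmic factor in the size of the universe.

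The lower bounds also hold for arbitrary interactive protocols among $k$ parties.
\end{abstract}

\section{Introduction}

Differential privacy (DP)~\cite{DMNS06} limits what the output of a computation reveals about one person. It says nothing about the data held in memory while the computation runs. For a system that processes a stream over months or years, this memory may be stolen, subpoenaed or inspected by an insider.

\emph{Pan-privacy}~\cite{DNPRY10} addresses this risk. It asks that the output and the memory contents seen by an intruder be differentially private together. In its original, user-level form, it hides all appearances of a user in the stream. Against one intrusion the model is well understood. A long-running system, however, may be breached many times.

Our main contribution is to determine the cost of repeated intrusions. We study \emph{announced} intrusions, where the algorithm learns of each intrusion right after it happens and may react. Lower bounds for this case also apply to intrusions that go unnoticed.

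\xhdr{Motivating example: daily backups.} A service wants to count its distinct users over a year. Its memory is copied to a backup every night, and all backups together should reveal almost nothing about any one user. Keeping a separate private count for each day does not work, because returning users are counted many times. To remove duplicates, the service must carry some information about each user from one day to the next, and that information is in the backups. How many users must the service have before an accurate count is possible?

Suppose the intrusions cut the stream into $k$ periods. The algorithm of \cite{DNPRY10} adds new noise after every intrusion, and the number of users it needs is exponential in $k$. On the other side, Feldman, McMillan, Rothblum and Talwar~\cite{FMRT25} proved an $\Omega(\sqrt{nk})$ lower bound on the error for $n$ users, in a local version of the model. This leaves open whether $\poly(k)$ users suffice. To our knowledge, the gap between polynomial and exponential has not been narrowed before. We show that the answer is $2^{\Theta(\sqrt k\log k)}$ for constant privacy and accuracy.

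\subsection{Computational Model}

The input is a stream $a_1,\dots,a_T\in\U\cup\{\perp\}$, where $\U$ is a universe of $n$ users and $\perp$ is an empty update. The stream is cut into $k$ consecutive \emph{periods}, which may be empty. The algorithm knows $k$, but not where the periods end.
\begin{itemize}
\item \textbf{Intrusions}: At each of the $k-1$ boundaries between periods, the intruder reads the whole memory, including any stored hash functions. The algorithm is then told that a new period begins. It may toss fresh coins at any time, and coins that it does not store are lost.
\item \textbf{Output}: At the end of the stream the algorithm outputs an estimate. The intruder's \emph{view} consists of the $k-1$ memory contents and this output.
\end{itemize}
The \emph{activity pattern} of a user $x$ is the vector $b_x\in\{0,1\}^k$ whose $i$-th bit says whether $x$ appears in period $i$. We study sums $\sum_{x\in\U}g(b_x)$. For $g=\OR$ this is the number of distinct elements, and its ratio to $n$ is the \emph{density} of the stream. Section~\ref{sec:prelim} has the formal definitions.

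\subsection{Our Results and Comparison to Prior Work}

Throughout, $\eps\in(0,1]$ and $k$ is at least a sufficiently large constant. An $(\alpha,\gamma)$-approximation has multiplicative error $\alpha$ and additive error $\gamma$.

\subsubsection{Additive Error}

\xhdr{Density estimation.} Our first result settles the question above.

\begin{theorem}[Density, informal version of Corollary~\ref{cor:density}]
For $2^{-k}\le\eta\le1/12$, the number of users needed for $\eps$-pan-private estimation of the density with expected error $\eta$ is $(k/\eps)^{\Theta(\sqrt{k\log(1/\eta)})}$.
\end{theorem}

For constant $\eps$ and $\eta$, the upper bound improves the exponential cost of \cite{DNPRY10} to $2^{O(\sqrt k\log k)}$. The lower bound says that the error in the count is $\Omega(n)$ for all $n\le2^{c\sqrt k\log k}$. The bound of \cite{FMRT25} gives linear error only for $n=O(k)$.

\xhdr{All averages of activity patterns.} The theorem is a case of a general one. Let $W_{\eps,\eta}(g)$ be the least weight of a polynomial that is within $\eta$ of $g$ everywhere, where a monomial of degree $r$ weighs $(r/\eps)^r$ times the absolute value of its coefficient.

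\begin{theorem}[Characterization, informal version of Theorem~\ref{thm:char}]
For every $g:\{0,1\}^k\to[0,1]$, the number of users needed for $\eps$-pan-private estimation of the average of $g$ with expected error $\eta$ is $\Omega(\eta\, W_{3\eps,2\eta}(g))$ and $O(1+W_{\eps/3,\eta/2}(g)^2/\eta^2)$.
\end{theorem}

For example, estimating the fraction of users who are active in at least $t$ periods, with small constant error, takes $(k/\eps)^{\Theta(\sqrt{t(k-t+1)})}$ users.

\subsubsection{Relative Error}

When the universe is huge, an error of $\eta n$ is useless. We therefore allow multiplicative error and ask for the best additive error. In the next two statements we suppress a factor $\log\log n$ in the upper bounds and assume a large enough universe in the lower bounds.

\xhdr{Counting distinct elements.}

\begin{theorem}[Distinct elements, informal version of Corollaries~\ref{cor:small}, \ref{cor:large} and~\ref{cor:delta}]
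The best additive error $\gamma$ of a pan-private $(\alpha,\gamma)$-approximation to the number of distinct elements is as follows.
\begin{enumerate}
\item For $\alpha=1+\eta$ with $2^{-k}\le\eta\le1/9$, it is $(k/\eps)^{\Theta(\sqrt{k\log(1/\eta)})}$.
\item For $\alpha\ge3$ with $D=\sqrt k/\alpha$ at least a large constant, it is $(D/\eps)^{\Theta(D)}$, up to a factor $\poly(\alpha)$.
\item For $\alpha=1.1$ under $(\eps,\delta)$-privacy with small $\delta$, it is $\min\{(k/\eps)^{\sqrt k},1/\delta\}^{\Theta(1)}$.
\end{enumerate}
\end{theorem}

Adding the distinct counts of the $k$ periods and dividing by $\sqrt k$ gives a $\sqrt k$-approximation. By the second item, for constant $\eps$, an algorithm with $\poly(k)$ additive error can beat this by a factor $\Theta(\log k/\log\log k)$ and no more. If only the outputs must be private, and a single update is protected, then factor $1+\eta$ and polylogarithmic additive error are possible even when an estimate is released after every update~\cite{EMMMVZ23}.

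\xhdr{Frequency moments.} A single user can change the usual frequency moments without bound. We therefore count a user at most once per period, and set $F_p=\sum_x|b_x|^p$, where $|b_x|$ is the number of periods in which $x$ is active.

\begin{theorem}[Frequency moments, informal version of Corollary~\ref{cor:moments}]
Fix $p>0$ and a sufficiently small $\eta>0$. The best additive error of an $\eps$-pan-private $(1+\eta,\gamma)$-approximation to $F_p$ is at most $\poly(k/\eps)$ if $p$ is an integer, and is $(k/\eps)^{\Theta(\sqrt k)}$ otherwise.
\end{theorem}

The algorithms for relative error use space $\poly(\gamma,\log n)$. We do not determine the constants in the exponents, and our algorithms do not handle unannounced intrusions.

\subsection{Our Techniques}

\xhdr{Watching a user in few periods.} An unbiased estimate of $\OR(b_x)$ must multiply noisy bits from all $k$ periods, so its variance is exponential in $k$. We give up exactness. As in approximate inclusion--exclusion~\cite{LN90}, we replace $\OR$ by a polynomial of degree $d=O(\sqrt k)$. Each user is assigned one random monomial and is watched only in its periods, with privacy budget $\eps/d$ in each. The variance is then $(k/\eps)^{O(d)}$.

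\xhdr{The intruder's view has low degree.} Fix all users but one. Because no memory survives an intrusion unseen, the probability of a view is a product of $k$ factors, and the $i$-th factor depends only on the $i$-th bit of the user's pattern. So the log-likelihood is a linear function of the pattern. User-level privacy bounds the variation of this linear function over the \emph{whole} cube by $\eps$. The exponential of such a function is within about $\eps^d/d!$ of a polynomial of degree less than $d$. Two distributions of patterns that agree on these polynomials are therefore almost indistinguishable. Duality provides two such distributions with different densities. Changing the users from one to the other, one user at a time, gives the lower bound. This argument allows the algorithm to combine the data of different users in any way.

\xhdr{Relative error.} We subsample users at geometric rates, hash each sample into a small universe, and report the sparsest sample whose estimate is well above the noise. This follows the reduction of Epasto et al.~\cite[Section~4.2]{EMMMVZ23} from large to small universes. The cost is now governed by the degree needed to approximate $g$ \emph{multiplicatively}. For $g(b)=|b|^p$ this degree is at most $p$ if $p$ is an integer, and $\Theta(\sqrt k)$ otherwise.

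\subsection{Related Work}

With one intrusion, the error for distinct elements is $\Theta(\sqrt n)$ for constant $\eps$~\cite{DNPRY10,MMNW11,BCJM21}. Amin, Joseph and Mao~\cite{AJM20} related event-level pan-privacy against unannounced intrusions to local privacy. Cheu and Ullman~\cite{CU21} separated pan-privacy from central privacy. Feldman et al.~\cite{FMRT25} showed that public-key cryptography can protect against continual intrusions. All our results are information-theoretic.

Merging private sketches is a closely related task. Desfontaines, Lochbihler and Basin~\cite{DLB19} showed that cardinality sketches that merge without loss cannot be private. The sketches of \cite{PS21,HTC23} do merge, but their signal decays exponentially in the number of merged sketches. Section~\ref{sec:multi} determines the best possible behavior when privacy covers a user's appearances in all the sketches.

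The product form of transcript probabilities is a standard fact of communication complexity, used for two-party privacy by McGregor et al.~\cite{MMPRTV10}. Chen, Ghazi, Kumar and Manurangsi~\cite{CGKM21} used moment matching for distinct elements in non-interactive local privacy. The duality between polynomial approximation and indistinguishable distributions appears in \cite{BIVW16}, and similar dual pairs describe noisy population recovery~\cite{PSW17,DOS20}. Thaler, Ullman and Vadhan~\cite{TUV12} used low-degree approximations of $\OR$ to speed up private query release. The resampled bit in Algorithm~\ref{alg:pattern} is due to \cite{DNPRY10}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Logarithms are to base $2$, and $n\ge4$ whenever $\log\log n$ appears. We write $\TV$ for total variation distance. A number $y$ is an $(\alpha,\gamma)$-approximation to $v$ if $v/\alpha-\gamma\le y\le\alpha v+\gamma$. An algorithm \emph{computes} such an approximation if, on every stream, it succeeds with probability at least $0.9$.

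For $S\subseteq[k]$ let $\chi_S(b)=\prod_{i\in S}(-1)^{b_i}$, and let $\chi_i=\chi_{\{i\}}$. Every $q:\{0,1\}^k\to\mathbb R$ has a unique expansion $q=\sum_S\hat q(S)\chi_S$. Its degree is the largest $|S|$ with $\hat q(S)\ne0$. We write $\langle\psi,q\rangle=\sum_b\psi(b)q(b)$.

\subsection{Pan-Privacy}

\xhdr{Neighboring streams:} Two streams with the same length and the same periods are neighbors if there is a user $x$ such that, wherever they differ, one has $x$ and the other has $\perp$.

\begin{definition}[User-level pan-privacy~\cite{DNPRY10}]
An algorithm is $(\eps,\delta)$-pan-private if for all neighboring streams $\mathcal S,\mathcal S'$ and every set $O$ of views,
\[
\Pr[\text{view on }\mathcal S\in O]\le e^\eps\Pr[\text{view on }\mathcal S'\in O]+\delta .
\]
It is $\eps$-pan-private if this holds with $\delta=0$.
\end{definition}

We take the set of views to be countable. Space bounds count the bits of working memory, and not the read-only description of the polynomial that an algorithm uses.

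\subsection{Polynomial Approximation}

For $g:\{0,1\}^k\to\mathbb R$, the \emph{approximate degree} $\deg_\eta(g)$ is the least degree of a $q$ with $\|q-g\|_\infty\le\eta$. For $g\ge0$, the \emph{relative degree} $\rdeg_\alpha(g)$ is the least degree of a $q$ with $g/\alpha\le q\le\alpha g$ everywhere. We also define
\[
\|q\|_\eps=\sum_{S\ne\emptyset}\Big(\frac{|S|}{\eps}\Big)^{|S|}|\hat q(S)|,
\qquad
W_{\eps,\eta}(g)=\min\{\|q\|_\eps:\|q-g\|_\infty\le\eta\}.
\]

\begin{lemma}\label{lem:weight}
Let $0<\eps\le3$ and $d\ge1$.
\begin{enumerate}
\item If $q$ has degree at most $d$, then $\|q\|_\eps\le\|q\|_\infty(k+1)^{d/2}(d/\eps)^d$.
\item If $d\le\deg_{2\eta}(g)$, then $W_{\eps,\eta}(g)\ge\eta(d/\eps)^d$.
\end{enumerate}
\end{lemma}
\begin{proof}
The weight $(r/\eps)^r$ increases with the integer $r\ge1$. There are at most $(k+1)^d$ sets of size at most $d$, so the first claim follows from Cauchy--Schwarz and Parseval's identity. For the second, let $\|q-g\|_\infty\le\eta$. The part of $q$ of degree less than $d$ is not within $2\eta$ of $g$. Hence $\sum_{|S|\ge d}|\hat q(S)|>\eta$.
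\end{proof}

\begin{fact}\label{fact:deg}
We use the following known results.
\begin{enumerate}
\item \cite{KLS96,BCWZ99} For $2^{-k}\le\eta\le1/3$, $\deg_\eta(\OR)=\Theta(\sqrt{k\log(1/\eta)})$.
\item \cite{Pat92} For $t\in[k]$ and constant $\eta\in(0,1/3]$, the function $\mathbf 1_{|b|\ge t}$ has $\deg_\eta=\Theta(\sqrt{t(k-t+1)})$.
\item \cite{MP69} If $q$ has degree $d$, there is a univariate polynomial $Q$ of degree at most $d$ such that $Q(c)$ is the average of $q$ over $\{b:|b|=c\}$, for $c=0,\dots,k$.
\item (Markov) A univariate $Q$ of degree $d$ satisfies $\max_{[0,k]}|Q'|\le(2d^2/k)\max_{[0,k]}|Q|$.
\item \cite{NS94} If $0\le Q(c)\le B$ for $c=0,\dots,k$, and $|Q'(y)|\ge s$ for some $y\in[0,k]$, then $Q$ has degree at least $\sqrt{sk/(s+B)}$.
\end{enumerate}
\end{fact}

\section{Pan-Private Averages of Activity Patterns}\label{sec:avg}

In Section~\ref{sec:alg} we estimate the sum of a polynomial over all users. In Section~\ref{sec:lb} we show which distributions of patterns a private algorithm cannot tell apart. Section~\ref{sec:char} combines the two.

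\subsection{Estimating a Polynomial}\label{sec:alg}

For $r\ge1$ let $\theta_r=\tanh(\eps/(2r))$, and note that $\theta_r\ge\eps/(3r)$. For $s\in\{\pm1\}$, randomized response $\RR_r(s)$ returns $s$ with probability $(1+\theta_r)/2$ and $-s$ otherwise. Its mean is $\theta_rs$, and the two probabilities have ratio $e^{\eps/r}$.

\begin{algorithm}[H]
\small
\KwIn{A stream over a universe $\mathcal V$, and a non-constant polynomial $q$.}
\Parameter{$M=\sum_{S\ne\emptyset}|\hat q(S)|\,\theta_{|S|}^{-|S|}$, so that $M\le\|q\|_{\eps/3}$.}
\KwOut{An estimate $Z_x$ of $q(b_x)$ for each $x\in\mathcal V$.}
For each $x$, set $Y_x\gets1$ and independently draw $S_x\ne\emptyset$ with $\Pr[S_x=S]=|\hat q(S)|\,\theta_{|S|}^{-|S|}/M$.\\
\For{each period $i=1,\dots,k$}{
  For each $x$ with $i\in S_x$, set $y_x\gets\RR_{|S_x|}(+1)$.\\
  \For{each update $a_t=x$ of the period with $i\in S_x$}{
    Overwrite $y_x$ with a fresh draw of $\RR_{|S_x|}(-1)$.
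  }
  When the period has ended, set $Y_x\gets Y_xy_x$ for each $x$ with $i\in S_x$.
}
Output $Z_x=\hat q(\emptyset)+M\cdot\mathrm{sign}(\hat q(S_x))\cdot Y_x$ for each $x$.
\caption{Polynomial of the Activity Pattern}\label{alg:pattern}
\end{algorithm}

\begin{lemma}[Privacy guarantee]\label{lem:priv}
The distribution of the view of Algorithm~\ref{alg:pattern} depends only on the activity patterns. Changing one pattern changes the probability of each view by a factor of at most $e^\eps$.
\end{lemma}
\begin{proof}
Condition on the sets $S_x$, which do not depend on the stream. For $i\in S_x$ let $y_{x,i}$ be the value of $y_x$ at the end of period $i$. These variables are independent, and $y_{x,i}$ is distributed as $\RR_{|S_x|}(\chi_i(b_x))$, however often $x$ appears in the period. The view is a function of the sets and these variables. Changing $b_x$ affects at most $|S_x|$ of them, each by a factor of at most $e^{\eps/|S_x|}$.
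\end{proof}

\begin{lemma}[Accuracy]\label{lem:acc}
The outputs $Z_x$ are independent, $\E Z_x=q(b_x)$, and $|Z_x-\hat q(\emptyset)|\le M$. If $q$ has degree $d$, the algorithm uses $O(|\mathcal V|\,d\log k)$ bits.
\end{lemma}
\begin{proof}
Given $S_x=S$, the mean of $Y_x$ is $\theta_{|S|}^{|S|}\chi_S(b_x)$. Averaging over $S$ gives $\E Z_x=\hat q(\emptyset)+\sum_{S\ne\emptyset}\hat q(S)\chi_S(b_x)$. The other claims are immediate from the algorithm.
\end{proof}

\subsection{Indistinguishable Distributions of Patterns}\label{sec:lb}

The lower bounds use streams of one form. Each period has $n$ slots. Slot $x$ of period $i$ holds $x$ if the $i$-th bit of $b_x$ is $1$, and $\perp$ otherwise. Two such streams that differ in one pattern are neighbors.

Fix an $(\eps,\delta)$-pan-private algorithm, a user $x$, and the patterns of all other users. Let $P_b$ be the distribution of the view when $b_x=b$. For a distribution $\mu$ on patterns let $P_\mu=\sum_b\mu(b)P_b$.

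\begin{lemma}[Product form]\label{lem:product}
There are nonnegative functions $f_{i,0},f_{i,1}$ such that $P_b(\omega)=\prod_{i=1}^kf_{i,b_i}(\omega)$ for every pattern $b$ and view $\omega$.
\end{lemma}
\begin{proof}
Write $\omega=(\omega_1,\dots,\omega_k)$, where $\omega_k$ is the output. Given $\omega_1,\dots,\omega_{i-1}$, the distribution of $\omega_i$ is determined by the memory $\omega_{i-1}$ (if $i>1$) and the contents of period $i$. These contents depend on $b$ only through $b_i$. Let $f_{i,b_i}(\omega)$ be this conditional probability.
\end{proof}

This lemma and the privacy of the view are all that we use about the algorithm. We give one bound for pure privacy and one that allows $\delta>0$.

\begin{lemma}\label{lem:pure}
Let $\delta=0$. Suppose $|\langle\mu_1-\mu_0,\chi_S\rangle|\le(|S|/(3\eps))^{|S|}/W$ for every $S\ne\emptyset$. Then $\TV(P_{\mu_0},P_{\mu_1})\le1/(2W)$.
\end{lemma}
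\begin{proof}
All $P_b$ have the same support. Fix $\omega$ in it, so that all $2k$ factors are positive. Let $\lambda_i=\ln(f_{i,0}(\omega)/f_{i,1}(\omega))$. Let $b$ choose the larger factor in every coordinate and $b'$ the other one. Then $P_b(\omega)/P_{b'}(\omega)=\exp(\sum_i|\lambda_i|)$, so $\sum_i|\lambda_i|\le\eps$.

Let $h_i=\tanh(\lambda_i/2)$, so that $\sum_i|h_i|\le\eps/2$. Let $\bar P=2^{-k}\sum_bP_b$. By Lemma~\ref{lem:product},
\[
P_b(\omega)=\bar P(\omega)\prod_{i=1}^k\big(1+h_i\chi_i(b)\big)=\bar P(\omega)\sum_S\chi_S(b)\prod_{i\in S}h_i .
\]
We have $\sum_{|S|=r}\prod_{i\in S}|h_i|\le(\eps/2)^r/r!$, and the term $S=\emptyset$ cancels in the difference. Using $r^r/r!\le e^r$,
\[
|P_{\mu_1}(\omega)-P_{\mu_0}(\omega)|\le\frac{\bar P(\omega)}W\sum_{r\ge1}\Big(\frac r{3\eps}\Big)^r\frac{(\eps/2)^r}{r!}\le\frac{\bar P(\omega)}W\sum_{r\ge1}\Big(\frac e6\Big)^r\le\frac{\bar P(\omega)}W .
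\]
Summing over $\omega$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:approx}
Let $d\ge1$. Suppose every polynomial of degree less than $d$ has the same mean under $\mu_0$ and $\mu_1$. Then
\[
\TV(P_{\mu_0},P_{\mu_1})\le\zeta_d:=8\Big(\frac{6\eps}d\Big)^d+\frac{14(2k)^d\delta}{\eps}.
\]
\end{lemma}
\begin{proof}
Let $P$ be the distribution for the all-zero pattern, and let $\delta'=4\delta/\eps$. Let $\Bad_b$ be the set of views with $P_b(\omega)>e^{2\eps}P(\omega)$ or $P(\omega)>e^{2\eps}P_b(\omega)$. For the set $A$ of views of the first kind, privacy gives
\[
P_b(A)\le e^\eps P(A)+\delta\le e^{-\eps}P_b(A)+\delta .
\]
Hence $P(A)\le P_b(A)\le2\delta/\eps$. The second kind is symmetric, so $\Bad_b$ has probability at most $\delta'$ under both $P$ and $P_b$.

Let $\Omega$ be the set of views with $P(\omega)>0$ that lie outside $\Bad_{e_i}$ for all $k$ unit vectors $e_i$. Then $P(\Omega^c)\le k\delta'$, and so $P_b(\Omega^c)\le e^\eps k\delta'+\delta\le3k\delta'$ for every $b$. For $\omega\in\Omega$, Lemma~\ref{lem:product} gives
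\[
P_b(\omega)=P(\omega)e^{L_b(\omega)},\qquad L_b(\omega)=\sum_ib_i\ln\frac{P_{e_i}(\omega)}{P(\omega)},\qquad|L_b(\omega)|\le2k .
\]
Let $R(z)=e^z-\sum_{j<d}z^j/j!$. For fixed $\omega$, the sum $\sum_{j<d}L_b(\omega)^j/j!$ is a polynomial in $b$ of degree less than $d$. It has the same mean under $\mu_0$ and $\mu_1$. Therefore
\[
\TV(P_{\mu_0},P_{\mu_1})\le3k\delta'+\max_b\sum_{\omega\in\Omega}P(\omega)\,|R(L_b(\omega))| .
\]
Fix $b$. On $\Omega\setminus\Bad_b$ we have $|L_b|\le2\eps$, so $|R(L_b)|\le e^2(2\eps)^d/d!\le8(6\eps/d)^d$. On $\Omega\cap\Bad_b$ we use $|R(L_b)|\le e^{L_b}+3(2k)^{d-1}$. These views contribute at most
\[
P_b(\Bad_b)+3(2k)^{d-1}P(\Bad_b)\le\big(1+3(2k)^{d-1}\big)\delta' .
\]
Finally, $3k+1+3(2k)^{d-1}\le3.5\,(2k)^d$.
\end{proof}

\begin{lemma}[From one user to many]\label{lem:hybrid}
Suppose $\TV(P_{\mu_0},P_{\mu_1})\le\zeta$ for every user and all patterns of the other users. Let $N$ users have independent patterns, all drawn from $\mu_0$ or all drawn from $\mu_1$, and let the remaining users be absent. Then the two distributions of the view are within total variation distance $N\zeta$.
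\end{lemma}
\begin{proof}
Switch the users from $\mu_0$ to $\mu_1$ one at a time. Conditioned on the other patterns, each switch moves the distribution by at most $\zeta$. By convexity the same holds without conditioning.
\end{proof}

\subsection{Putting the Bounds Together}\label{sec:char}

\begin{theorem}[Characterization]\label{thm:char}
Let $g:\{0,1\}^k\to[0,1]$ and $\eta>0$. Consider estimating $\frac1n\sum_xg(b_x)$ with expected absolute error at most $\eta$ on every stream.
\begin{enumerate}
\item If $n\ge4W_{\eps/3,\eta/2}(g)^2/\eta^2$, there is an $\eps$-pan-private algorithm.
\item If there is an $\eps$-pan-private algorithm, then $n\ge4\eta\,W_{3\eps,2\eta}(g)$.
\end{enumerate}
\end{theorem}
\begin{proof}
For the first claim, let $q$ attain $W_{\eps/3,\eta/2}(g)$. If $q$ is constant, output it. Otherwise run Algorithm~\ref{alg:pattern} and output the average of the $Z_x$. This is private by Lemma~\ref{lem:priv}. By Lemma~\ref{lem:acc}, its expected error is at most $\eta/2+M/\sqrt n\le\eta$.

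For the second claim, let $0<W<W_{3\eps,2\eta}(g)$. The set
\[
\mathcal K=\{q+u:\|q\|_{3\eps}\le W,\ \|u\|_\infty\le2\eta\}
\]
is the sum of a compact convex set and the line of constant functions. So it is closed and convex, and it does not contain $g$. Take $\psi$ with $\langle\psi,g\rangle>\sup_{v\in\mathcal K}\langle\psi,v\rangle$. Since $\mathcal K$ contains all constants, $\sum_b\psi(b)=0$. Scale $\psi$ so that $\sum_b|\psi(b)|=2$. Its positive and negative parts are then probability distributions $\mu_1$ and $\mu_0$. Computing the supremum gives
\[
1\ge\langle\psi,g\rangle>4\eta+W\max_{S\ne\emptyset}\frac{|\langle\psi,\chi_S\rangle|}{(|S|/(3\eps))^{|S|}} .
\]
So Lemma~\ref{lem:pure} applies. By Lemma~\ref{lem:hybrid}, the outputs under $\mu_0$ and $\mu_1$ are within distance $n/(2W)$. We may clip the output to $[0,1]$, and then its two means differ by at most $n/(2W)$. The two means of $g$ differ by more than $4\eta$, so by accuracy the means of the output differ by more than $2\eta$. Thus $n>4\eta W$.
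\end{proof}

\begin{corollary}[Density]\label{cor:density}
There are constants $c,C>0$ such that the following holds for $k\ge C$, $2^{-k}\le\eta\le1/12$ and $D=\sqrt{k\log(1/\eta)}$. The density can be estimated $\eps$-pan-privately with expected error $\eta$ if $n\ge(k/\eps)^{CD}$, and it cannot if $n\le(k/\eps)^{cD}$. For constant $\eta\le1/12$, the same holds for the fraction of users active in at least $t$ periods, with $D=\sqrt{t(k-t+1)}$.
\end{corollary}
\begin{proof}
By Fact~\ref{fact:deg}, both $\deg_{\eta/2}(g)$ and $d=\deg_{4\eta}(g)$ are $\Theta(D)$. Also $D\ge\sqrt k$ and $1/\eta\le2^{O(D)}$. By Lemma~\ref{lem:weight} and Theorem~\ref{thm:char}, $(k/\eps)^{O(D)}$ users suffice and $8\eta^2(d/(3\eps))^d$ users are necessary. For large $k$ we have $d/3\ge k^{1/3}$, so the latter is $(k/\eps)^{\Omega(D)}$.
\end{proof}

\section{Relative Error for a General Universe}\label{sec:rel}

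In this section $g(0)=0$ and $1\le g(b)\le K$ for all $b\ne0$. We approximate $G=\sum_xg(b_x)$.

\subsection{Algorithm via Subsampling}

\begin{algorithm}[H]
\small
\KwIn{A stream over $\U$, a polynomial $q$ with $g/\alpha\le q\le\alpha g$, and $\eta\in(0,1]$.}
\Parameter{$L=\lceil\log n\rceil$; $M$ as in Algorithm~\ref{alg:pattern}; $\tau=2\cdot10^8K\alpha^5(M+1)^2\ln(200L)/\eta^3$; and $m$, the least power of two that is at least $10^5K\alpha^3\tau/\eta$.}
\KwOut{An estimate of $G$.}
Draw a pairwise independent $\ell:\U\to[L]\cup\{\perp\}$ with $\Pr[\ell(x)=j]=2^{-j}$ for $j\in[L]$.\\
Independently draw a pairwise independent, uniform $h:\U\to[m]$.\\
Replace each update $x$ by the cell $(\ell(x),h(x))$, or by $\perp$ if $\ell(x)=\perp$.\\
Run Algorithm~\ref{alg:pattern} with $q$ on the new stream, over the universe $[L]\times[m]$.\\
For $j\in[L]$ let $Z_j=\sum_{v\in[m]}Z_{(j,v)}$.\\
Output $2^jZ_j$ for the largest $j$ with $Z_j\ge\tau$. If there is none, output $0$.
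\caption{Relative Error via Subsampling}\label{alg:rel}
\end{algorithm}

\begin{lemma}[Privacy guarantee]\label{lem:relpriv}
Algorithm~\ref{alg:rel} is $\eps$-pan-private.
\end{lemma}
\begin{proof}
Fix $\ell$ and $h$. The pattern of a cell is the coordinatewise OR of the patterns of its users. So neighboring streams differ in the pattern of at most one cell, and Lemma~\ref{lem:priv} applies.
\end{proof}

\begin{lemma}[Accuracy]\label{lem:relacc}
With probability at least $0.9$, the output is a $((1+\eta)\alpha,8\alpha\tau)$-approximation to $G$.
\end{lemma}
\begin{proof}
Let $\nu_j=G/2^j$, $J=\{j\in[L]:\nu_j<8\alpha\tau\}$ and $\Delta=\eta\tau/(20\alpha)$. For each level $j$ define
\[
X_j=\sum_{x:\ell(x)=j}g(b_x),\qquad B_j=\sum_{v\in[m]}g(b_{(j,v)}),\qquad E_j=\sum_{v\in[m]}q(b_{(j,v)}).
\]
Note that $B_j/\alpha\le E_j\le\alpha B_j$. We bound three sources of error for all $j\in J$ at once.

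\emph{Sampling.} $X_j$ has mean $\nu_j$ and variance at most $K\nu_j$. Since $\sum_{j\in J}\nu_j\le16\alpha\tau$, Chebyshev's inequality shows that all $|X_j-\nu_j|\le\Delta$, except with probability $16K\alpha\tau/\Delta^2\le0.02$.

\emph{Collisions.} A cell with $t\ge2$ active users contributes at most $tK\le2K\binom t2$ to $|B_j-X_j|$, and other cells contribute nothing. There are at most $G$ active users, so $\E|B_j-X_j|\le K\nu_j^2/m$. The sum of these bounds over $J$ is at most $86K\alpha^2\tau^2/m\le0.02\Delta$. So all $|B_j-X_j|\le\Delta$, except with probability $0.02$.

\emph{Noise.} Fix $\ell$ and $h$. By Lemma~\ref{lem:acc} and Hoeffding's inequality, $|Z_j-E_j|>\Delta$ has probability at most $2\exp(-\Delta^2/(2mM^2))\le0.01/L$.

Assume that none of these failures occurs. Since $3\alpha\Delta=0.15\,\eta\tau$, every $j\in J$ satisfies
\[
\nu_j/\alpha-0.15\,\eta\tau\le Z_j\le\alpha\nu_j+0.15\,\eta\tau .
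\]
If $j\in J$ and $Z_j\ge\tau$, the error term is at most $0.15\,\eta Z_j$. Then $2^jZ_j$ is within a factor $(1+\eta)\alpha$ of $G$.

If $G\ge8\alpha\tau$, there is a $j^*\ge1$ with $4\alpha\tau\le\nu_{j^*}<8\alpha\tau$. We have $j^*\le L$ because $G\le Kn$ and $\tau\ge K$. Then $Z_{j^*}\ge\tau$, so the algorithm selects some $j\ge j^*$, which lies in $J$. If $G<8\alpha\tau$, all levels lie in $J$. The output is then either within a factor $(1+\eta)\alpha$ of $G$, or it is $0$ and errs by less than $8\alpha\tau$.
\end{proof}

\begin{theorem}\label{thm:relupper}
Let $g/\alpha\le q\le\alpha g$ and $\eta\in(0,1]$. There is an $\eps$-pan-private algorithm that computes a $((1+\eta)\alpha,\gamma)$-approximation to $G$, where
\[
\gamma=O\big(K\alpha^6\eta^{-3}(1+\|q\|_{\eps/3})^2\log\log n\big).
\]
It uses $O(\gamma K\alpha^2\eta^{-1}k\log k\log n)$ bits.
\end{theorem}
\begin{proof}
Combine Lemmas~\ref{lem:relpriv} and~\ref{lem:relacc}. The algorithm stores $O(k\log k)$ bits for each of the $Lm$ cells, and $O(\log n+\log m)$ bits for the hash functions.
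\end{proof}

\subsection{Lower Bound}

\begin{lemma}\label{lem:dual}
If $1\le d\le\rdeg_\beta(g)$, there are distributions $\mu_0,\mu_1$ that agree on all polynomials of degree less than $d$, with $\E_{\mu_1}g\ge1$ and $\E_{\mu_1}g>\beta^2\,\E_{\mu_0}g$.
\end{lemma}
\begin{proof}
Consider functions on the nonzero patterns. The polynomials of degree less than $d$ that vanish at $0$ form a subspace. By assumption it misses the compact box $\{v:g/\beta\le v\le\beta g\}$. So some $\phi$ is orthogonal to the subspace and has positive inner product with every point of the box. Write $\phi=\phi^+-\phi^-$. Minimizing over the box gives $\langle\phi^+,g\rangle>\beta^2\langle\phi^-,g\rangle$.

Scale $\phi$ so that the larger of the total masses of $\phi^+$ and $\phi^-$ is $1$. Complete them to distributions $\mu_1$ and $\mu_0$ by adding mass on the zero pattern. They agree on constants and on the subspace, hence on all polynomials of degree less than $d$. One of them has no mass at $0$, so the larger mean, $\E_{\mu_1}g$, is at least $1$.
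\end{proof}

\begin{theorem}\label{thm:rellower}
Let $\alpha\ge1$, $\eta\in(0,1]$ and $1\le d\le\rdeg_{(1+\eta)\alpha}(g)$. Let $N\le n$ be an integer with
\[
K(32\alpha/\eta)^2\le N\le1/(2\zeta_d),
\]
where $\zeta_d$ is defined in Lemma~\ref{lem:approx}. If an $(\eps,\delta)$-pan-private algorithm computes an $(\alpha,\gamma)$-approximation to $G$, then $\gamma\ge\eta N/(4\alpha)$.
\end{theorem}
\begin{proof}
Take $\mu_0,\mu_1$ from Lemma~\ref{lem:dual} with $\beta=(1+\eta)\alpha$, and draw $N$ patterns from one of them. By Lemmas~\ref{lem:approx} and~\ref{lem:hybrid}, the two distributions of the output are within distance $1/2$.

Let $A=N\,\E_{\mu_1}g\ge N$. In both cases the variance of $G$ is at most $K$ times its mean. By Chebyshev's inequality and the accuracy of the algorithm, each of the following holds with probability at least $0.9-1/16>0.8$:
\begin{align*}
\text{under }\mu_1:&\quad\text{output}\ge A/\alpha-4\sqrt{KA}-\gamma,\\
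\text{under }\mu_0:&\quad\text{output}\le A/\big((1+\eta)^2\alpha\big)+4\sqrt{KA}+\gamma .
\end{align*}
We have $1-(1+\eta)^{-2}\ge3\eta/4$ and $8\sqrt{KA}\le\eta A/(4\alpha)$. If $\gamma<\eta N/(4\alpha)$, the two ranges are therefore disjoint. The distance is then more than $0.6$, a contradiction.
\end{proof}

\section{Distinct Elements and Frequency Moments}\label{sec:apps}

\subsection{Number of Distinct Elements}

Here $g=\OR$ and $K=1$.

\begin{corollary}[Small relative error]\label{cor:small}
There are constants $c,C>0$ such that the following holds for $k\ge C$, $2^{-k}\le\eta\le1/9$ and $D=\sqrt{k\log(1/\eta)}$.
\begin{enumerate}
\item An $\eps$-pan-private algorithm computes a $(1+\eta,(k/\eps)^{CD}\log\log n)$-approximation to the number of distinct elements.
\item If $n\ge(k/\eps)^{CD}$ and $\delta\le(\eps/k)^{CD}$, every $(\eps,\delta)$-pan-private $(1+\eta,\gamma)$-approximation has $\gamma\ge(k/\eps)^{cD}$.
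\end{enumerate}
\end{corollary}
\begin{proof}
Take a polynomial of degree $O(D)$ within $\eta/12$ of $\OR$, and subtract its value at $0$. The result $q$ is within a factor $1+\eta/3$ of $\OR$. By Lemma~\ref{lem:weight}, $\|q\|_{\eps/3}\le(k/\eps)^{O(D)}$. Apply Theorem~\ref{thm:relupper} with $\eta/3$, and use $1/\eta\le2^D$.

For the lower bound, $\rdeg_{(1+\eta)^2}(\OR)\ge\deg_{3\eta}(\OR)\ge d$ for an integer $d=\Theta(D)$. For large $C$, the assumption on $\delta$ gives $\zeta_d\le16(6\eps/d)^d$. Let $N=\lfloor(d/(6\eps))^d/32\rfloor$. For large $k$ this is $(k/\eps)^{\Theta(D)}$ and exceeds $(64/\eta)^2$. Theorem~\ref{thm:rellower} with $\alpha=1+\eta$ finishes the proof.
\end{proof}

\begin{lemma}\label{lem:largepoly}
Let $\beta\ge\sqrt2$ and $d=\lceil\sqrt{8k}/\beta\rceil$. There is a $q$ with $\OR/\beta\le q\le\beta\,\OR$ and $\|q\|_{\eps/3}\le2\beta(9d/\eps)^d$. Conversely, $\rdeg_\beta(\OR)\ge\sqrt{k/(1+\beta^2)}$.
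\end{lemma}

The proof is in Appendix~\ref{app:large}.

\begin{corollary}[Large approximation factors]\label{cor:large}
Let $\alpha\ge3$, and let $D=\sqrt k/\alpha$ be at least a sufficiently large constant. An $\eps$-pan-private algorithm computes an $(\alpha,\gamma)$-approximation to the number of distinct elements with
\[
\gamma\le\alpha^{O(1)}(D/\eps)^{O(D)}\log\log n .
\]
If $n\ge(D/\eps)^D$, every such algorithm has $\gamma\ge\alpha^{-O(1)}(D/\eps)^{\Omega(D)}$.
\end{corollary}
\begin{proof}
For the upper bound, use Lemma~\ref{lem:largepoly} with $\beta=\alpha/2$ and Theorem~\ref{thm:relupper} with $\eta=1$.

For the lower bound, Lemma~\ref{lem:largepoly} gives $\rdeg_{2\alpha}(\OR)\ge d:=\lceil D/3\rceil$. Let $N=\lfloor(d/(6\eps))^d/16\rfloor$, which is $(D/\eps)^{\Omega(D)}$ and at most $n$. If $N\ge(32\alpha)^2$, Theorem~\ref{thm:rellower} with $\eta=1$ gives $\gamma\ge N/(4\alpha)$. Otherwise it is enough to show $\gamma\ge1/(2\alpha)$. A smaller $\gamma$ would distinguish the empty stream from a stream with one user, with success probability $0.9$ on each. This contradicts privacy, as $0.9>0.1\,e^\eps$.
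\end{proof}

\begin{corollary}[Approximate privacy]\label{cor:delta}
There is a constant $C'$ such that the following holds for $k\ge C'$ and $0<\delta\le(\eps/2)^{C'}$. Let $\Gamma=\min\{(k/\eps)^{\sqrt k},1/\delta\}$. An $(\eps,\delta)$-pan-private algorithm computes a $(1.1,\Gamma^{O(1)}\log\log n)$-approximation to the number of distinct elements. If $n\ge\Gamma^{C'}$, every $(\eps,\delta)$-pan-private $(1.1,\gamma)$-approximation has $\gamma\ge\Gamma^{\Omega(1)}$.
\end{corollary}
\begin{proof}
One term of the upper bound is Corollary~\ref{cor:small}. For the other, keep each user with probability $\rho\in[\delta/2,\delta]$ by a pairwise independent hash function. Count the kept users with a non-private $1.01$-approximation algorithm that fails with probability $0.01$, such as~\cite{KNW10}, and divide by $\rho$. Neighboring streams give the same view unless their user is kept, so this is $(0,\delta)$-pan-private. If there are $F$ distinct users, Chebyshev's inequality bounds the sampling error by $5\sqrt{F/\rho}\le0.01F+O(1/\delta)$ with probability $0.96$.

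For the lower bound, an algorithm for $k$ periods also works for any $k'\le k$ periods: leave the others empty. Take the largest $k'\le k$ for which $\delta$ meets the condition of Corollary~\ref{cor:small} with $\eta=0.1$. For large $C'$, this $k'$ is at least the constant required there. By maximality, either $k'=k$ or $(k'/\eps)^{\sqrt{k'}}=\delta^{-\Theta(1)}$. In both cases $(k'/\eps)^{\sqrt{k'}}=\Gamma^{\Theta(1)}$, and Corollary~\ref{cor:small} applies with $k'$ periods.
\end{proof}

\subsection{Frequency Moments}

Here $g_p(b)=|b|^p$ for a fixed $p>0$, and $K=k^p$.

\begin{lemma}\label{lem:momentpoly}
For every non-integer $p>0$ there is an $\eta_p>0$ such that, for each fixed $\eta\in(0,\eta_p]$, we have $\rdeg_{1+\eta}(g_p)=\Theta(\sqrt k)$. The constants may depend on $p$ and $\eta$.
\end{lemma}

The proof is in Appendix~\ref{app:moment}.

\begin{corollary}[Frequency moments]\label{cor:moments}
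Fix $p>0$ and $\eta\in(0,1]$, and let $k$ be sufficiently large.
\begin{enumerate}
\item An $\eps$-pan-private algorithm computes a $(1+\eta,\gamma)$-approximation to $F_p$. Here $\gamma=(k/\eps)^{O(p)}\log\log n$ if $p$ is an integer, and $\gamma=(k/\eps)^{O(\sqrt k)}\log\log n$ otherwise.
\item Let $p$ be a non-integer and $\eta\le\eta_p/3$. There is a constant $C$ such that, if $n\ge(k/\eps)^{C\sqrt k}$ and $\delta\le(\eps/k)^{C\sqrt k}$, every $(\eps,\delta)$-pan-private $(1+\eta,\gamma)$-approximation to $F_p$ has $\gamma\ge(k/\eps)^{\Omega(\sqrt k)}$.
\end{enumerate}
\end{corollary}
\begin{proof}
If $p$ is an integer, take $q=g_p$, which has degree at most $p$. Otherwise take a $q$ of degree $O(\sqrt k)$ within a factor $1+\min\{\eta/3,\eta_p\}$ of $g_p$. In both cases $\|q\|_\infty\le2k^p$. The first claim follows from Lemma~\ref{lem:weight} and Theorem~\ref{thm:relupper}.

For the second, $(1+\eta)^2\le1+\eta_p$, so $\rdeg_{(1+\eta)^2}(g_p)\ge d$ for an integer $d=\Theta(\sqrt k)$. As in Corollary~\ref{cor:small}, take $N=\lfloor(d/(6\eps))^d/32\rfloor$. For large $k$ this exceeds $k^p(64/\eta)^2$, and Theorem~\ref{thm:rellower} applies.
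\end{proof}

\section{Extension to Multi-Party Protocols}\label{sec:multi}

Suppose $k$ parties hold sets $A_1,\dots,A_k\subseteq\U$, and let the $i$-th bit of $b_x$ say whether $x\in A_i$. The parties have private and public randomness, and exchange public messages over finitely many rounds. A protocol is \emph{user-level $(\eps,\delta)$-DP} if its transcript, including the public randomness and the output, is $(\eps,\delta)$-DP with respect to changing one pattern $b_x$.

\begin{theorem}\label{thm:multi}
Theorems~\ref{thm:char}, \ref{thm:relupper} and~\ref{thm:rellower}, and their corollaries, hold for user-level DP protocols among $k$ parties. The lower bounds allow any number of rounds. In the upper bounds each party sends a single message, which does not depend on the other messages.
\end{theorem}
\begin{proof}
The probability of a transcript is the probability of its public randomness times a product of $k$ factors. The $i$-th factor is the probability that party $i$ sends its messages of the transcript when it receives the others, and it depends only on $A_i$. So Lemma~\ref{lem:product} holds, and the lower bounds follow unchanged.

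For the upper bounds, draw the sets $S_x$ and the hash functions from the public randomness. Party $i$ publishes $\RR_{|S_x|}(\chi_i(b_x))$ for each user or cell $x$ with $i\in S_x$. These are the variables $y_{x,i}$ in the proof of Lemma~\ref{lem:priv}, and they determine the output. For the $1/\delta$ bound in Corollary~\ref{cor:delta}, each party publishes its kept users.
\end{proof}

In particular, $k$ sketches that jointly give user-level privacy can be merged to estimate $|A_1\cup\dots\cup A_k|$ within a factor $1.1$, with additive error $(k/\eps)^{O(\sqrt k)}\log\log n$. No way of building or merging them improves the order of the exponent.

Theorem~\ref{thm:char} also holds in the local setting of \cite{FMRT25}, where each user has a device whose memory is exposed after each of $k$ steps. The view again has the product form, and Algorithm~\ref{alg:pattern} already keeps a separate state for each user.

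\appendix
\section{Missing Details of Section~\ref{sec:apps}}

Both proofs use the classical Fej\'er kernel. Let $T_j$ be the Chebyshev polynomial with $T_j(\cos\theta)=\cos j\theta$. Let $d\ge1$, and let $A,B$ be independent and uniform on $\{0,\dots,d\}$. For $c\in[0,k]$ define $\theta\in[0,\pi]$ by $\sin^2(\theta/2)=c/k$, and set
\[
w_d(c)=\E\,T_{|A-B|}(1-2c/k)=\E\cos((A-B)\theta)=\left(\frac{\sin((d+1)\theta/2)}{(d+1)\sin(\theta/2)}\right)^2 .
\]
This is a polynomial of degree $d$ in $c$, with $w_d(0)=1$.

\begin{lemma}\label{lem:fejer}
Let $\Lambda=k/(d+1)^2$. For $c\in(0,k]$ we have $0\le w_d(c)\le\min\{1,\Lambda/c\}$ and $1-w_d(c)\le c/\Lambda$. For $c\in[1,k]$ we have $1-w_d(c)\ge\min\{d^2/(8k),1/2\}$.
\end{lemma}
\begin{proof}
The first bound follows from the two formulas for $w_d$. Note that $\E(A-B)^2=d(d+2)/6$. For the second bound,
\[
1-w_d(c)=2\,\E\sin^2((A-B)\theta/2)\le2\,\E(A-B)^2\cdot c/k\le c/\Lambda .
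\]
Now let $c\ge1$, so that $\theta\ge2/\sqrt k$. If $d\theta\le\pi$, use $1-\cos y\ge2y^2/\pi^2$ for $|y|\le\pi$. It gives $1-w_d(c)\ge d^2\theta^2/(3\pi^2)\ge d^2/(8k)$. If $d\theta>\pi$, then $d\ge2$ and $\sin(\theta/2)\ge\sin(\pi/(2d))\ge\sqrt2/d$. Hence $w_d(c)\le1/2$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:largepoly}}\label{app:large}
\begin{proof}
Let $q(b)=\beta(1-w_d(|b|))$. Then $q(0)=0$. By Lemma~\ref{lem:fejer} and the choice of $d$, we have $1/\beta\le q(b)\le\beta$ for $b\ne0$.

The sum of the absolute values of the coefficients is a submultiplicative norm. It equals $1$ for $u=1-2|b|/k=\frac1k\sum_i\chi_i(b)$. By the recurrence $T_{j+1}(u)=2uT_j(u)-T_{j-1}(u)$, it is at most $3^j$ for $T_j(u)$. So $\sum_S|\hat q(S)|\le2\beta3^d$. Since $q$ has degree at most $d$, we get $\|q\|_{\eps/3}\le2\beta3^d(3d/\eps)^d$.

Conversely, symmetrize any $q$ with $\OR/\beta\le q\le\beta\,\OR$ by Fact~\ref{fact:deg}(3). The result has $Q(0)=0$, $Q(1)\ge1/\beta$, and $0\le Q(c)\le\beta$ for $c=0,\dots,k$. So $Q'\ge1/\beta$ somewhere in $[0,1]$, and Fact~\ref{fact:deg}(5) gives the bound.
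\end{proof}

\subsection{Proof of Lemma~\ref{lem:momentpoly}}\label{app:moment}
\begin{proof}
Let $r=\lceil p\rceil$ and $s=r-p\in(0,1)$. We may assume $k\ge2$.

\xhdr{Upper bound.} Let $u(c)=(k+1-2c)/(k-1)$, which maps $[1,k]$ onto $[-1,1]$. For $t\ge0$ let $R_t(c)=T_d(u(c))/T_d(u(-t))$. For $c\in[1,k]$,
\[
|R_t(c)|\le\frac1{T_d(u(0))}\le2\left(\frac{\sqrt k-1}{\sqrt k+1}\right)^d\le2e^{-2d/\sqrt k}.
\]
This is at most $\eta/2$ for some $d=O(\sqrt k\log(4/\eta))$. Since $R_t(-t)=1$, the ratio $(1-R_t(c))/(c+t)$ is a polynomial in $c$ of degree less than $d$. Define
\[
V(c)=\frac{\sin\pi s}\pi\int_0^\infty t^{-s}\,\frac{1-R_t(c)}{c+t}\,dt .
\]
Without the term $R_t$, the right side equals $c^{-s}$. So the integral converges for all $c\in[1,k]$, and $V$ is a polynomial of degree less than $d$ with $|V(c)-c^{-s}|\le(\eta/2)c^{-s}$ there. For $\eta\le1$, the polynomial $q(b)=|b|^rV(|b|)$ is within a factor $1+\eta$ of $g_p$.

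\xhdr{Lower bound.} Let $q$ have degree $d\ge1$ and be within a factor $1+\eta\le2$ of $g_p$. Symmetrization gives a $Q$ of degree at most $d$ with $|Q(c)-c^p|\le\eta c^p$ for $c=0,\dots,k$. Let $\Lambda=k/(d+1)^2$. It is enough to bound $\Lambda$ by a constant that depends on $p$, so assume $\Lambda\ge2(r+1)^2$.

Let $H=Q\cdot w_d^r$. Its degree $d'$ satisfies $d'^2/k\le(r+1)^2/\Lambda\le1/2$. By Lemma~\ref{lem:fejer}, $|H(c)|\le2c^p\min\{1,\Lambda/c\}^r\le2\Lambda^p$ for $c=1,\dots,k$, and $H(0)=0$. Let $H^*=\max_{[0,k]}|H|$. Every point of $[0,k]$ is within $1/2$ of an integer. So Markov's inequality gives $H^*\le2\Lambda^p+H^*/2$, that is, $H^*\le4\Lambda^p$. Applying Markov's inequality $r$ times,
\[
\max_{[0,k]}|H^{(r)}|\le\big(2(r+1)^2/\Lambda\big)^r\cdot4\Lambda^p=O_p(\Lambda^{-s}).
\]
Let $\nabla f=\sum_{j=0}^r(-1)^{r-j}\binom rjf(j)$ be the $r$-th forward difference at $0$. By the mean value theorem for divided differences, $\nabla f=f^{(r)}(y)$ for some $y\in(0,r)$ whenever $f$ is continuous on $[0,r]$ and smooth on $(0,r]$. Hence $|\nabla H|=O_p(\Lambda^{-s})$. The same theorem shows that $\kappa_p=|\nabla(c^p)|$ is positive, because $p$ is not an integer.

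On the other hand, $1-w_d(j)\le j/\Lambda$, so $H(j)=j^p+O_p(\eta+1/\Lambda)$ for $j=0,\dots,r$. Therefore
\[
\kappa_p\le O_p\big(\eta+\Lambda^{-1}+\Lambda^{-s}\big).
\]
If $\eta$ is at most a small enough $\eta_p$, this forces $\Lambda=O_p(1)$, and so $d=\Omega_p(\sqrt k)$.
\end{proof}

\end{document}
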